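# The duration of the multistage Hamilton cycle game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the multistage $(1:b)$ Maker–Breaker game on $K_n$, each stage is played on the edges that Maker claimed in the previous stage. Barkey, Clemens, Hamann, Mikalački and Sgueglia showed that, for subpolynomial $b$, Maker can keep a Hamilton cycle for $(1+o(1))\log_{b+1}n$ stages. They asked for the second-order term. For large $n$ and every $b\ge2$, we locate the duration among two consecutive integers near $\log_{b+1}(n/\ln n)$, and for $b\to\infty$ we find the sharp threshold. For $b=1$ the duration is $\log_2 n-O(1)$, which exceeds the prediction of random play by $\log_2\ln n-O(1)$ stages.

## 1. Introduction

Let $G_0=K_n$. In stage $i\ge1$, Maker and Breaker alternately claim free edges of $G_{i-1}$ until none remain. Maker starts and claims one edge per move, and Breaker claims up to $b$. The edges Maker claims in this stage form the spanning subgraph $G_i$.

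Let $\tau(\mathcal{HAM}_n,b)$ be the largest $t$ for which Maker can ensure that $G_t$ is Hamiltonian. Define $\tau(\mathcal C_n,b)$ in the same way for connectivity.

### Previous results

The game was introduced by Barkey, Clemens, Hamann, Mikalački and Sgueglia [2]. For $b=n^{o(1)}$ they proved that both durations are $(1+o(1))\log_{b+1}n$. Quantitatively, their proof gives
$$\log_{b+1}n-O(1+\log_{b+1}\ln n)\le\tau(\mathcal{HAM}_n,b)\le\log_{b+1}n .$$
For fixed $b$, including $b=1$, this leaves a gap of order $\ln\ln n$. To my knowledge these are the best bounds known. They also deduced $\tau(\mathcal C_n,1)=\lfloor\log_2n\rfloor-1$ from Lehman's theorem.

Two random players keep a Hamilton cycle for about $\log_{b+1}(n/\ln n)$ stages. Question 8.2 of [2] asks whether Maker can match this second-order term:
$$\tau(\mathcal{HAM}_n,b)\ge\log_{b+1}n-(1-o(1))\log_{b+1}\ln n\ ?$$

For a single stage, the threshold bias is $(1+o(1))n/\ln n$. Breaker's side is due to Chvátal and Erdős [6]. Maker's side is due to Gebauer and Szabó [10] for connectivity and to Krivelevich [11] for Hamiltonicity; see [5] for a finer error term.

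### New results

For $b\ge2$ put
$$c_b^-=\frac{2b+2}{2b+1},\qquad c_b^+=(b+1)\ln\frac b{b-1}.$$
Then $1<c_b^-<c_b^+<2.08$, and both constants tend to $1$ as $b\to\infty$.

**Theorem 1.** For every $\varepsilon\in(0,1)$ there is $n_0$ such that, for all $n\ge n_0$ and all integers $b\ge2$,
$$\Big\lfloor\log_{b+1}\frac{(1-\varepsilon)c_b^-\,n}{\ln n}\Big\rfloor\le\tau(\mathcal{HAM}_n,b)\le\tau(\mathcal C_n,b)\le\Big\lfloor\log_{b+1}\frac{(1+\varepsilon)c_b^+\,n}{\ln n}\Big\rfloor .$$

There is no upper restriction on $b$. For $\varepsilon\le0.1$ the outer bounds differ by at most one, because the arguments of the logarithms have ratio less than $3$. Two special cases are as follows.

* For fixed $b\ge2$ and large $n$, both durations lie in $\{\ell,\ell+1\}$, where $\ell=\lfloor\log_{b+1}(n/\ln n)\rfloor$.
* If $b\to\infty$, both durations equal $\lfloor\log_{b+1}((1+o(1))n/\ln n)\rfloor$. In particular, for $1\le t=o(\ln n)$, the threshold bias for keeping a Hamilton cycle through $t$ stages is $(1+o(1))(n/\ln n)^{1/t}$. The case $t=1$ is Krivelevich's theorem.

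In the unbiased game the $\ln\ln n$ term disappears.

**Theorem 2.** There is an absolute constant $A$ such that, for all $n\ge3$,
$$\log_2n-A\le\tau(\mathcal{HAM}_n,1)<\log_2n-1 .$$

Thus Question 8.2 of [2] has a positive answer for every fixed $b$. For arbitrary $b$, the inequality holds once its right-hand side is rounded down. The predicted second-order term is correct for $b\ge2$ and incorrect for $b=1$. Section 7 also answers Question 8.3 of [2].

### The statements we prove

Write $N(S)$ for the external neighbourhood of a vertex set $S$. A graph on $n\ge3$ vertices is a *$C$-expander* if

* $|N(S)|\ge C|S|$ whenever $|S|<n/(2C)$, and
* there is an edge between any two disjoint sets of size at least $n/(2C)$.

Our only external tool is the following.

**Theorem 3** (Draganić, Montgomery, Munhá Correia, Pokrovskiy and Sudakov [7]). For every sufficiently large constant $C$, every $C$-expander is Hamiltonian.

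We prove three propositions.

**Proposition A.** Fix $\varepsilon\in(0,1)$ and an integer $C\ge2$, and let $n$ be sufficiently large. If $b\ge2$, $t\ge1$ and
$$\frac n{(b+\frac12)(b+1)^{t-1}}\ge(1+\varepsilon)\ln n,$$
then Maker can ensure that $G_t$ is a $C$-expander.

**Proposition B.** Fix $\varepsilon\in(0,1)$ and let $n$ be sufficiently large. Let $b\ge2$, $t\ge1$ and $\beta=1/\ln\frac b{b-1}$. If
$$\frac n{(b+1)^{t-1}}\le(1-\varepsilon)\beta\ln n,$$
then Breaker can ensure that $G_t$ has an isolated vertex.

**Proposition C.** For every integer $C\ge2$ there is $D_0$ such that, if $b=1$, $t\ge1$ and $n/2^t\ge D_0$, then Maker can ensure that $G_t$ is a $C$-expander.

*Deduction of Theorem 1.* Let $t$ be the stated lower bound. If $t=0$ there is nothing to prove. Otherwise Proposition A and Theorem 3 apply. For the upper bound, let $t$ exceed the stated bound by one and apply Proposition B with $\varepsilon/2$.

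*Deduction of Theorem 2.* The lower bound follows from Proposition C and Theorem 3. If Breaker always claims an edge, then $e(G_t)=\lceil\binom n2/2^t\rceil$. This is at least $n$ only if $2^t<n/2$.

### Methods

We carry a single exponential potential through many stages. It is of the kind introduced by Erdős and Selfridge [8] and Beck [3] and used in [2]. As in the discrepancy games of [1, 9], it controls both upper and lower deviations.

For $b\ge2$, the last stage uses a separate randomized strategy. It borrows the priority for endangered vertices from [10] and the random choice of edges from [11]. For $b=1$, a vertex is frozen when it becomes endangered, in the spirit of Beck [4], and is then protected by pairing. Breaker's strategy adapts that of [6] to an arbitrary sparse board.

## 2. Preliminaries

Asymptotic notation refers to $n\to\infty$ and is uniform in $b$ and $t$. We identify graphs with their edge sets.

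**A convention for Maker's strategies.** We allow Maker to pass and to discard free edges. We also assume that Breaker claims exactly $b$ edges per move, or all free edges if fewer remain.

This loses no generality, because Maker can simulate the modified game on a subgraph of the real board. She copies those edges of Breaker's real move that are free in the simulation, and pads his simulated move with arbitrary free edges. If the simulation tells her to pass or to claim an edge she already owns, or if the simulated stage is over, she makes an arbitrary real move. If the real stage ends first, all edges still free in the simulation are hers, and she finishes the simulated stage alone. Her real graph always contains her simulated graph.

**Lemma 4.** Let $C\ge2$ and $0<\delta\le1/(2C)$. An $n$-vertex graph with the following two properties is a $C$-expander.

* **(E1)** $|N(S)|\ge C|S|$ whenever $|S|\le\delta n$.
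* **(E2)** There is an edge between any two disjoint sets of size at least $\delta n$.

*Proof.* If $\delta n<|S|<n/(2C)$, then (E2) gives $|N(S)|>n-|S|-\delta n\ge n/2>C|S|$. The other requirements are immediate. ∎

If $C$ is an integer and $S$ violates (E1), then $S\cup N(S)$ lies in a set $U$ of size exactly $(C+1)|S|$.

**Lemma 5 (one round).** Let $X$ be a finite set with $|X|>b$. Consider finitely many sets $F_j$, weights $W_j\ge0$ and numbers $\mu_j\in(-1,1)$. There is $x\in X$ such that every $b$-element set $Y\subseteq X\setminus\{x\}$ satisfies
$$\sum_jW_j(1+\mu_j)^{|F_j\cap\{x\}|}(1-\mu_j)^{|F_j\cap Y|/b}\le\sum_jW_j .$$

*Proof.* Choose $x\in X$ minimizing $\sigma(x)=\sum_{j:\,x\in F_j}\mu_jW_j$. For $a\in\{0,1\}$ and $c\in[0,1]$, Bernoulli's inequality gives
$$(1+\mu)^a(1-\mu)^c\le(1+\mu a)(1-\mu c)\le1+\mu(a-c).$$
So the sum increases by at most $\sigma(x)-\frac1b\sum_{y\in Y}\sigma(y)\le0$. ∎

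## 3. Proposition A: all stages but the last

### 3.1 A multistage potential

The map $\eta\mapsto2\eta-\eta^{1-b}$ is an increasing bijection from $(2^{-1/b},\infty)$ to $(0,\infty)$, and it fixes $1$. Let $g$ be its inverse and $g^i$ the $i$-th iterate of $g$. Put
$$\Lambda_r(\theta)=\prod_{i=1}^r\max\{1,\,g^i(\theta)^{-b}\}.$$

**Lemma 6.** Let $r\ge0$, and consider finitely many triples $(F_j,\theta_j,w_j)$ with $F_j\subseteq E(K_n)$ and $\theta_j,w_j>0$. Maker can ensure that $e(G_r)\le\binom n2(b+1)^{-r}$ and
$$\sum_jw_j\theta_j^{|F_j\cap G_r|}\le\sum_jw_j\,\Lambda_r(\theta_j)\,g^r(\theta_j)^{|F_j|}.\tag{1}$$

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Let $\eta_j=g(\theta_j)$. Maker plays the first $r-1$ stages using the induction hypothesis for the triples $(F_j,\eta_j,w_j\max\{1,\eta_j^{-b}\})$.

In stage $r$, let $M$ be her current edge set and $X$ the set of free edges. Put
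$$W_j=w_j\,\theta_j^{|F_j\cap M|}\,\eta_j^{|F_j\cap X|}.$$
She first discards at most $b$ edges to make $|X|$ divisible by $b+1$. This multiplies $W_j$ by at most $\max\{1,\eta_j^{-b}\}$. Hence $\sum_jW_j$ is now at most the right-hand side of (1).

Set $\mu_j=1-\eta_j^{-b}\in(-1,1)$. An edge of $F_j$ claimed by Maker multiplies $W_j$ by $\theta_j/\eta_j=1+\mu_j$. One claimed by Breaker multiplies it by $1/\eta_j=(1-\mu_j)^{1/b}$. By Lemma 5, Maker can keep $\sum_jW_j$ from increasing over each round. At the end of the stage this sum is the left-hand side of (1), and $e(G_r)\le e(G_{r-1})/(b+1)$. ∎

For $b\ge2$ write $\rho=1-1/b$, and note that $e^{-2/b}\le\rho\le e^{-1/b}$.

**Lemma 7.** Let $b\ge2$ and $r\ge0$.

(a) We have $\Lambda_r(\rho)\le2$ and
$$g^r(\rho)\le\exp\Big(-\frac1{(b+\frac12)(b+1)^r}\Big).$$

(b) Let $K>0$ and $K'=Ke^{2K(1+2K)}$. Then $\Lambda_r(e^{K/b})=1$ and
$$g^r(e^{K/b})\le\exp\Big(\frac{K'}{b(b+1)^r}\Big).$$

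*Proof.* (a) Write $g^i(\rho)=1-u_i$. Then $u_0=1/b$, $0<u_i<1$, and
$$u_{i-1}=2u_i+(1-u_i)^{1-b}-1=2u_i+\sum_{k\ge1}\binom{b+k-2}{k}u_i^k .$$
The first coefficient of the series is $b-1$, so $u_{i-1}\ge(b+1)u_i$. Thus $\sum_{i\ge1}bu_i\le1/b\le1/2$, and
$$\Lambda_r(\rho)^{-1}=\prod_{i=1}^r(1-u_i)^b\ge\tfrac12 .$$

Consecutive coefficients of the series have ratio $(b+k-1)/(k+1)\le b/2$. Hence $u_{i-1}\le(b+1)u_i/(1-bu_i/2)$, which rearranges to
$$\frac1{u_i}+\frac12\le(b+1)\Big(\frac1{u_{i-1}}+\frac12\Big).$$
So $1/u_r\le(b+\frac12)(b+1)^r$, as required.

(b) Write $g^i(e^{K/b})=e^{s_i/b}$. All $s_i$ are positive, so $\Lambda_r(e^{K/b})=1$. Also $s_0=K$ and
$$s_{i-1}=s_i+b\ln(2-e^{-s_i}).$$
The inequalities $1-e^{-s}\ge s/(1+s)$ and $\ln(1+a)\ge a/(1+a)$ give
$$s_{i-1}\ge s_i\Big(1+\frac b{1+2s_i}\Big)\ge\frac{(b+1)s_i}{1+2s_i}.$$
The first inequality shows that $s_i\le K(1+\frac1{1+2K})^{-i}$, so $\sum_{i\ge1}s_i\le K(1+2K)$. The second then gives $(b+1)^rs_r\le K\prod_{i=1}^r(1+2s_i)\le K'$. ∎

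### 3.2 The board before the last stage

Assume the hypotheses of Proposition A. Put
$$D=\frac n{(b+\frac12)(b+1)^{t-1}}\ge(1+\varepsilon)\ln n,$$
and fix the constants
$$\alpha=\frac\varepsilon{30},\qquad K=\frac{6(C+1)}\alpha\,e^{(C+2)/\alpha^3},\qquad K'=Ke^{2K(1+2K)},\qquad\delta=\frac1{(C+1)K'} .$$

**Lemma 8.** Maker can ensure that $G=G_{t-1}$ has the following properties.

* **(G1)** $\sum_v\rho^{d_G(v)}\le17ne^{-D}$.
* **(G2)** $e_G(S,T)\ge\delta^2bDn/4$ for all disjoint $S,T$ of size at least $\delta n$.
* **(G3)** $e_G(U)\le3bD|U|/K$ whenever $|U|\le n/K'$.
* **(G4)** $e(G)\le bDn$.

*Proof.* Apply Lemma 6 with $r=t-1$ to three families of triples.

1. For each vertex $v$, take the star at $v$, with $\theta=\rho$ and $w=e^{D-1}/(2n)$.
2. For disjoint $S,T$ of size at least $\delta n$, take all edges between them, with $\theta=\rho$ and $w=\frac12\,3^{-n}e^{\delta^2Dn}$.
3. For each nonempty $U$, take all edges inside $U$, with $\theta=e^{K/b}$ and $w=n^{-|U|}\exp(-1-K'D|U|^2/n)$.

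Lemma 7 gives $g^r(\rho)\le e^{-D/n}$ and $g^r(e^{K/b})\le e^{2K'D/n}$. Each family therefore contributes at most $1$ to the right-hand side of (1). Here we use, respectively, that $D\le n$, that there are at most $3^n$ pairs $(S,T)$, and that $\sum_Un^{-|U|}\le e$. So the left-hand side of (1) is at most $3$.

The first family gives (G1), since $6e<17$. The second gives, for large $n$,
$$e^{-2e_G(S,T)/b}\le6\cdot3^ne^{-\delta^2Dn}\le e^{-\delta^2Dn/2},$$
which is (G2). For $1\le|U|\le n/K'$, the third gives
$$Ke_G(U)/b\le\ln(3e)+|U|\ln n+K'D|U|^2/n\le3D|U|,$$
which is (G3). The edge bound in Lemma 6 gives (G4). ∎

## 4. Proposition A: the last stage

Let $G$ satisfy (G1)–(G4). We give Maker a randomized strategy on $G$ that achieves (E1) and (E2) with probability $1-o(1)$ against any fixed deterministic strategy of Breaker. Breaker then has no winning strategy. Since the game is finite and has perfect information, Maker has one.

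### 4.1 The strategy

Put
$$h=\lceil\alpha bD\rceil,\qquad m=\lceil\alpha^3D\rceil\le2\alpha^3D .$$
Maker passes on her first move. A *step* consists of a move of Breaker and her reply.

In her replies Maker sometimes *calls* a vertex. When she calls $v$, and at least $h$ edges of $G$ at $v$ do not belong to Breaker, she draws one of these edges uniformly at random. If there are fewer than $h$ such edges, she draws nothing.

We use the following terms, evaluated in each step just after Breaker's move. A vertex is

* *needy* if it has been called fewer than $m$ times;
* *urgent* if it is needy and Breaker owns at least $h$ edges at it;
* *starving* if it is needy and fewer than $h$ edges of $G$ at it do not belong to Breaker.

For each edge that Breaker has just claimed, Maker names one endpoint its *head* and the other its *tail*. She chooses an urgent endpoint as head if there is one. She then performs at most one of the following mutually exclusive actions.

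* With probability $\alpha$, she draws a uniformly random edge of $G$.
* For each of Breaker's new edges, she picks its head with probability $(1-2\alpha)/b$ and its tail with probability $\alpha/b$. If the picked vertex is needy, she calls it.

These probabilities sum to at most $1$. If she draws a free edge, she claims it. In all other cases she passes. Thus every drawn edge that is not already Breaker's ends up in her graph.

She performs this experiment even when Breaker has just taken the last free edge. After the last step she makes further calls, until every vertex has been called exactly $m$ times. These calls can only draw edges she already owns. If no vertex ever starves, then every call draws an edge.

### 4.2 Analysis

**Lemma 9.** Let $p,z\in(0,1)$. Suppose a finite random process has indicator variables $I_k$ with $\Pr(I_k=1\mid\text{past})\ge pa_k$, where each $a_k$ is a nonnegative integer determined by the past. Then, for all real $M$ and $R$,
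$$\Pr\Big(\sum_kI_k\le M\ \text{ and }\ \sum_ka_k\ge R\Big)\le z^{-M}\big(1-(1-z)p\big)^R .$$

*Proof.* Put $\psi=1-(1-z)p$. Then $\mathbb E(z^{I_k}\mid\text{past})\le1-(1-z)pa_k\le\psi^{a_k}$. So $z^{\sum I_k}\psi^{-\sum a_k}$ has expectation at most $1$. Apply Markov's inequality. ∎

For each vertex $v$, fix a set $N^*(v)$ of $d^*(v)=\min\{d_G(v),\lceil bD\rceil\}$ neighbours of $v$ in $G$. Since $\rho^{bD}\le e^{-D}$, property (G1) gives
$$\sum_v\rho^{d^*(v)}\le18ne^{-D}.\tag{2}$$
Let $Z$ be the random set of vertices that are urgent in at least one step.

**Claim 1.** With probability $1-o(1)$, we have $|N^*(v)\cap Z|<h$ for every $v$.

*Proof.* Fix a set $S$ of $h$ vertices. Let $I_k$ indicate that a vertex of $S$ is called in step $k$. Let $a_k$ count the incidences between Breaker's new edges in step $k$ and needy vertices of $S$. Then $\Pr(I_k=1\mid\text{past})\ge\alpha a_k/b$.

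We always have $\sum I_k\le mh$. If $S\subseteq Z$, then $\sum a_k\ge h^2$. Lemma 9 with $z=1/2$ gives
$$\Pr(S\subseteq Z)\le2^{mh}e^{-\alpha h^2/(2b)}\le e^{h(m-\alpha^2D/2)}\le e^{-\alpha^3bD^2/4}.$$
At most $n2^{bD+1}$ sets $S$ lie inside some $N^*(v)$. Since $D\ge\ln n$, a union bound proves the claim. ∎

**Claim 2.** With probability $1-o(1)$, no vertex ever starves.

*Proof.* Fix $v$. Let $I_k$ indicate that $v$ is called in step $k$. If $v$ is needy in step $k$, let $a_k$ count Breaker's new edges with head $v$. Otherwise let $a_k=0$. Lemma 9 applies with $p=(1-2\alpha)/b$.

Suppose that $v$ starves in some step and that $|N^*(v)\cap Z|<h$. Up to and including that step, $v$ is needy, and Breaker claims more than $d^*(v)-h$ edges from $v$ to $N^*(v)$. Fewer than $h$ of them are claimed in steps in which $v$ is not urgent, and fewer than $h$ of them go to $Z$. All the others have head $v$. Hence $\sum a_k\ge d^*(v)-3h$, while $\sum I_k\le m$.

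Take $z=\alpha$. The number $\psi=1-(1-\alpha)(1-2\alpha)/b$ satisfies
$$e^{-2/b}\le\rho\le\psi\le\rho\Big(1+\frac{3\alpha}{b-1}\Big)\le\rho\,e^{6\alpha/b}.$$
For large $n$, the event under consideration therefore has probability at most
$$\alpha^{-m}\psi^{d^*(v)-3h}\le\rho^{d^*(v)}\exp\Big(\frac m\alpha+\frac{6\alpha d^*(v)}b+\frac{6h}b\Big)\le\rho^{d^*(v)}e^{13\alpha D}.$$
By (2), the sum over $v$ is at most $18ne^{-(1-13\alpha)D}$. This is $o(1)$, since $(1-13\alpha)(1+\varepsilon)>1$. Claim 1 completes the proof. ∎

**Claim 3.** With probability $1-o(1)$, Maker's graph satisfies (E1).

*Proof.* Fix $S\subseteq U$ with $1\le s=|S|\le\delta n$ and $|U|=(C+1)s\le n/K'$. For $v\in S$, let $p_v$ be the number of $G$-neighbours of $v$ in $U$, divided by $h$.

Whatever the past, a call of $v$ draws an edge inside $U$ with probability at most $p_v$. So all $ms$ calls of vertices in $S$ do this with probability at most $\prod_{v\in S}p_v^m$. The adaptive order of the calls does not matter: if all $p_v$ are positive, the running product of the ratios $\mathbf 1_{\text{success}}/p_v$ is a supermartingale.

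By the AM–GM inequality, (G3) and the choice of $K$,
$$\prod_{v\in S}p_v^m\le\Big(\frac{2e_G(U)}{hs}\Big)^{ms}\le\Big(\frac{6(C+1)}{\alpha K}\Big)^{ms}\le e^{-(C+2)Ds}\le n^{-(C+2)s}.$$
There are at most $n^{(C+1)s}$ pairs $(S,U)$ for each $s$, and $\sum_{s\ge1}n^{-s}=o(1)$. If no vertex starves and (E1) fails, then the event just bounded occurs for some pair. Now apply Claim 2. ∎

**Claim 4.** With probability $1-o(1)$, Maker's graph satisfies (E2).

*Proof.* Fix disjoint sets $S,T$ of size at least $\delta n$, and let $k_0=\lfloor\delta^2Dn/8\rfloor$. If Maker gets no edge between $S$ and $T$, then Breaker gets them all. By (G2), the stage then has at least $k_0$ steps.

In each of the first $k_0$ steps, at least $\delta^2bDn/8$ of these edges are not Breaker's. By (G4), Maker draws one of them with conditional probability at least $\alpha\delta^2/8$. She therefore fails for this pair with probability at most $(1-\alpha\delta^2/8)^{k_0}=o(3^{-n})$. Take a union bound over all pairs. ∎

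Claims 3 and 4, together with Lemma 4, prove Proposition A. ∎

## 5. Proof of Proposition B

We need a form of the box game of Chvátal and Erdős [6].

**Lemma 10.** Let $b\ge2$, and suppose it is Maker's turn. Suppose there are $N$ pairwise disjoint sets of free elements, called boxes, each of size at most $d$. If $N(1-1/b)^d>1$, then Breaker can ensure that Maker gets no element of some box.

*Proof.* Pad the boxes with dummy elements to size exactly $d$. Claiming a dummy means claiming nothing.

Initially all boxes are alive. After each move of Maker, Breaker abandons exactly one live box: the one in which she played, if she played in a live box, and an arbitrary one otherwise. He claims elements one at a time, $b$ per move, in phases. In phase $k$ he takes a $k$-th element from each live box.

Suppose he has claimed $E$ elements so far, and put $R=N-E/b$. Maker has made between $E/b$ and $E/b+1$ moves, so the number of live boxes lies in $[R-1,R]$. A phase that starts with value $R$ uses at most $R$ elements. During that phase the value therefore stays at least $(1-1/b)R$.

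Hence $R\ge N(1-1/b)^d>1$ throughout the first $d$ phases, and some box is always alive. After phase $d$, Breaker owns such a box completely. If the game ends earlier, a live box still contains no element of Maker. ∎

In the first $t-1$ stages Breaker claims as many edges as he can. Then $G=G_{t-1}$ has $\lceil\binom n2/(b+1)^{t-1}\rceil$ edges, so its average degree is at most $(1-\varepsilon)\beta\ln n+2/n$. Note that $1\le\beta\le b$. Put
$$d=\lfloor(1-\varepsilon/2)\beta\ln n\rfloor,\qquad N=\lceil n/\ln^2n\rceil .$$
By Markov's inequality, the set $V_0$ of vertices of degree at most $d$ in $G$ has size at least $\varepsilon n/3$.

In stage $t$, Breaker grows a set $I\subseteq V_0$, initially empty. After each of his moves, he will own every edge of $G$ inside $I$, and no edge of Maker will touch $I$.

Maker's next edge touches at most one vertex of $I$, which he removes from $I$. He then adds two new vertices of $V_0$ that Maker has not touched, each having at most $(b-1)/2$ neighbours in $I$. He restores the invariant by claiming at most $2\cdot\frac{b-1}2+1=b$ edges.

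Each round increases $|I|$ by at least one, and he continues until $|I|\ge N$. Suitable vertices exist until then, because the number of excluded vertices is at most
$$N+2N+\frac{2Nd}{b-1}\le3N+4N\ln n=o(n).$$
If the stage ends during this process, Maker has at most $N$ edges, so $G_t$ has an isolated vertex.

Otherwise, the free edges at $N$ vertices of $I$ form $N$ disjoint boxes of size at most $d$. We have $N(1-1/b)^d\ge Nn^{-(1-\varepsilon/2)}>1$. By Lemma 10, Breaker isolates one of these vertices. ∎

## 6. Proof of Proposition C

Now $b=1$, and the final graph may have bounded average degree. A potential alone cannot protect every vertex, so Maker protects endangered vertices by pairing. Pairing preserves degrees but gives no control over expansion. We recover expansion by showing that very few vertices become endangered early.

Choose $q_0$ so large that every $q\ge q_0$ satisfies
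$$\ln q\ge40(C+1)\qquad\text{and}\qquad20\ln\big(12(C+1)q\big)\le\sqrt q.\tag{3}$$
Put $\delta=1/((C+1)q_0)$. Let $D_0$ be sufficiently large in terms of $C$ and $\delta$. Write $d_k=n/2^k$ and $D=d_t\ge D_0$.

### 6.1 The strategy

Orient $K_n$ so that every out-degree is at least $\lfloor(n-1)/2\rfloor\ge2n/5$. Let the *box* $A_v$ be the set of edges directed out of $v$. The boxes partition $E(K_n)$.

During stage $i$, define the *value* of an edge $x$ of $K_n$ by
$$\operatorname{val}(x)=\begin{cases}2^i&\text{if Maker has claimed $x$ in this stage},\\ 2^{i-1}&\text{if $x$ is on the board and free},\\ 0&\text{otherwise.}\end{cases}$$
All values start at $1$. They do not change when one stage ends and the next begins.

A vertex $v$ becomes *frozen*, permanently, as soon as the total value of $A_v$ falls below $n/8$. This can happen only when Breaker claims an edge or Maker discards one. An edge is *open* if it lies in the box of a vertex that is not frozen. Let $Z_k$ be the set of vertices frozen by the end of stage $k$, with $Z_0=\varnothing$.

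Maker follows two rules.

1. If Breaker has just played in the box of an already frozen vertex, she claims a free edge of that box. If there is none, she passes.
2. At the start of a stage, and whenever Breaker has just claimed an open edge, she considers the free open edges. If there are at least two, she claims one, chosen as described in §6.2. If there is exactly one, she discards it and passes. If there is none, she passes.

Play on open edges in a stage thus consists of *rounds*, followed by at most one discard. In a round, Maker claims an open edge, and Breaker later claims another. No open edge changes value and no vertex freezes between these two moves. Every round is completed, because until Breaker replies there is a free open edge that Maker does not take.

When $v$ freezes, its box has value at least $n/8-2^{t-1}$. From then on, Rule 1 answers all of Breaker's moves in $A_v$, except possibly one in each stage. The further loss is therefore at most $\sum_{i\le t}2^{i-1}<2^t$. Each edge of $G_t$ has final value $2^t$. Hence every vertex, frozen or not, satisfies
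$$|A_v\cap G_t|\ge D/8-2\ge D/10.\tag{4}$$

### 6.2 The potential

For $x\in A_v$, let $\operatorname{val}^*(x)$ equal $\operatorname{val}(x)$ up to and including the moment when $v$ freezes, and stay constant afterwards.

A *test* consists of an edge set $F$, a horizon $k\in\{1,\dots,t\}$, a weight $w>0$, and a parameter $\lambda$ with either $\lambda>0$ or $\lambda=-2^{-k-1}$. Until the end of stage $k$, its *score* is
$$w\prod_{x\in F}\big(1+\lambda\operatorname{val}^*(x)\big).$$
After stage $k$ its score stays constant. All scores are positive.

In a stage $i\le k$, put
$$\mu=\frac{\lambda2^{i-1}}{1+\lambda2^{i-1}}\in(-1,1).$$
An open edge of $F$ claimed by Maker multiplies the score by $1+\mu$. An open edge of $F$ that is claimed by Breaker, or discarded, multiplies it by $1-\mu$. Nothing else changes the score.

If $\lambda>0$, discards cannot increase the score. If $\lambda=-2^{-k-1}$, all discards together multiply it by at most
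$$\prod_{i=1}^k(1-2^{i-k-2})^{-1}\le2 .$$

In Rule 2, Maker chooses her edge by Lemma 5, applied to the tests whose horizon has not passed. She takes $X$ to be the set of free open edges, and the weights $W_j$ to be the scores with the factors from discards omitted. The sum of these adjusted scores never increases over a round. Consequently, the final total score is at most twice the initial total score.

We use three families of tests.

| Indexed by | $F$ | Horizon | $\lambda$ | $w$ |
|---|---|---|---|---|
| a vertex $v$ and $1\le k\le t$ | $A_v$ | $k$ | $-2^{-k-1}$ | $e^{7d_k/40}/n$ |
| disjoint $S,T$ of size at least $\delta n/2$ | edges between $S$ and $T$ | $t$ | $-2^{-t-1}$ | $7$ |
| a set $U$ of size $u\ge1$ | edges inside $U$ | $t$ | $D/u$ | $e^{-Du/2}(2en/u)^{-u}$ |

Their initial total scores are at most, respectively,
$$\sum_{k=1}^te^{-d_k/40},\qquad7\cdot3^ne^{-\delta^2Dn/8},\qquad\sum_{u=1}^n\binom nu\Big(\frac{2en}u\Big)^{-u}.$$
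Each is at most $1$ if $D_0$ is large enough. So the final total score is at most $6$.

### 6.3 Few vertices freeze early

Let $k\ge1$ and $v\in Z_k$. The stopped values in $A_v$ sum to less than $n/8$, and each is at most $2^k$. We have $1-a\ge e^{-2a}$ for $0\le a\le1/2$. So the test indexed by $(v,k)$ has final score at least
$$n^{-1}e^{7d_k/40}e^{-d_k/8}=n^{-1}e^{d_k/20}.$$
It follows that
$$|Z_k|\le6ne^{-d_k/20}\qquad(0\le k\le t).\tag{5}$$
In particular, $|Z_t|\le\delta n/2$ when $D_0$ is large enough.

### 6.4 Expansion

*Property (E2).* Suppose that $G_t$ has no edge between disjoint sets $S,T$ of size at least $\delta n$. The sets $S\setminus Z_t$ and $T\setminus Z_t$ have size at least $\delta n/2$. Every edge of $K_n$ between them stays open and ends with value $0$. Their test therefore has final score $7$, a contradiction.

*Property (E1).* Suppose that (E1) fails for a set $S$ of size $s\le\delta n$. Take $U\supseteq S\cup N(S)$ of size $u=(C+1)s$, and put
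$$q=n/u\ge q_0,\qquad L=20\ln\big(12(C+1)q\big)\le\sqrt q .$$
Let $k\in\{0,\dots,t\}$ be maximal with $d_k\ge L$. It exists because $d_0=n\ge q\ge L$. Either $k=t$ or $d_k<2L$, so in both cases $d_k\le DL$. By (5),
$$|Z_k|\le6ne^{-L/20}=s/2 .$$

By (4), the boxes of the vertices of $S\setminus Z_k$ contain at least $Ds/20$ edges of $G_t$. Each such edge $x$ lies inside $U$. It survives every stage and is still open after stage $k$, so its final stopped value is at least $2^k$. Its factor in the test for $U$ is therefore at least
$$\frac{D2^k}u=\frac{Dq}{d_k}\ge\frac qL\ge\sqrt q .$$
All other factors of this test are at least $1$. Its final score is at most $6$, so
$$q^{Ds/40}\le6\,e^{Du/2}(2eq)^u .$$
Take logarithms, divide by $u$, and use (3). This gives
$$\frac{D\ln q}{40(C+1)}\le\frac D2+\ln(12eq)\le\frac{D\ln q}{80(C+1)}+2\ln q .$$
Thus $D\le160(C+1)$, which is false when $D_0$ is large enough.

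So $G_t$ satisfies (E1) and (E2), and Lemma 4 proves Proposition C. ∎

## 7. Concluding remarks

**Duration and threshold bias.** The multistage game can be played on any hypergraph $\mathcal H$, with $\tau(\mathcal H,b)$ the number of stages for which Maker can keep a winning set. Question 8.3 of [2] asks whether $\tau(\mathcal H,b)$ can differ asymptotically from $\log_{b+1}b_{\mathcal H}$. Here $b_{\mathcal H}$ is the least bias with which Breaker wins the one-stage game.

It can. For $k\ge1$, take $2^d+1$ disjoint boxes of size $d=2^k$. Let the winning sets be the sets containing exactly one element of each box. With $b=1$, Maker keeps half of every box in each stage by pairing, so $\tau(\mathcal H,1)\ge k$. With bias $2$, Breaker wins the one-stage game by Lemma 10. Hence $\log_2b_{\mathcal H}=1$, while $\tau(\mathcal H,1)$ is unbounded.

**What remains open.** For fixed $b\ge2$, Theorem 1 gives the exact duration unless a power of $b+1$ lies between $(1-\varepsilon)c_b^-n/\ln n$ and $(1+\varepsilon)c_b^+n/\ln n$. In that window it leaves two possible values. The best constant $A$ in Theorem 2 is also not determined here.
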